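# A short proof of the doping-test theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biewer, D'Argenio and Hermanns associate a reference implementation $R$ with each satisfiable cleanness contract. They prove that $R$ is the largest robustly clean system, that their testing algorithm is sound and exhaustive for conformance to $R$, and that its bounded version is sound. We prove all of this in about a page. The proof rests on one observation: the traces of $R$ over a fixed input sequence form a Cartesian product. It uses no external results, and it does not need the standard behaviour to be finite.

## 1. Known results and what is new

Robust cleanness, introduced by D'Argenio, Barthe, Biewer, Finkbeiner and Hermanns [4], formalises the absence of software doping: inputs close to a standard input must produce outputs close to the standard outputs. Biewer, D'Argenio and Hermanns [1] made it testable using Tretmans' conformance relation ioco [6]. Their main result is the following chain, for satisfiable contracts with a finite standard and a past-forgetful output distance.

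- The reference implementation $R$ is robustly clean and is the largest implementation within the contract (Theorems 1 and 2).
- Every robustly clean implementation conforms to $R$ (Theorem 3).
- Conforming to $R$ is equivalent to passing the test algorithm $\mathsf{DT}$ (Theorem 4).
- Robustly clean implementations pass $\mathsf{DT}$ and its bounded versions $\mathsf{DT}_b$ (Corollary 1 and Theorem 5).

The proofs are in an appendix included in the arXiv source of [1]. They use fourteen lemmas, four explicit inductions, a determinisation, a cited theorem relating finite and infinite traces, and a process algebra of test cases.

The theory is developed further in a journal version [2] and in Biewer's dissertation [3]. Temporal-logic characterisations suited to falsification appear in [5]. I know of no shorter published proof of the chain. I have not been able to consult the proofs in [2, 3], so the detailed comparison in Section 4 is with [1].

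**What is new** is the proof, which covers the whole chain. The product formula makes the second cleanness condition a set inclusion. Maximality of $R$, preservation of the standard and half of the cleanness of $R$ are then three instances of that inclusion. Input-enabledness and closure under quiescence become the single fact that no factor of the product is empty. The testing theorems follow by looking at a shortest trace that leaves $R$.

## 2. Definitions and statement

The definitions are those of [1], in lighter notation. For a word $w$, write $w_k$ for its $k$-th letter and $w_{\le k}$ for its prefix of length $k$.

**Systems.** Fix disjoint sets $\mathsf{In}$ and $\mathsf{Out}$ and a further symbol $\delta$, called quiescence. Put
$$O=\mathsf{Out}\cup\{\delta\},\qquad A=\mathsf{In}\cup O,\qquad X=\mathsf{In}\cup\{\bullet\}.$$
The *input projection* $\bar w$ of a word $w$ over $A$ replaces every letter in $O$ by $\bullet$.

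A labelled transition system (LTS) has states, an initial state and transitions labelled in $A$. It is *input-enabled* if every state has a transition for every input. The closure $L_\delta$ of an LTS $L$ adds a $\delta$-loop at each state with no outgoing transition labelled in $O$. As in [1], the reference implementation will have explicit $\delta$-transitions, and these count as outputs here.

Let $T(L)$ and $F(L)$ be the sets of infinite and finite traces of $L_\delta$. Every state of $L_\delta$ has a transition labelled in $O$. Consequently:

- $F(L)$ is the set of finite prefixes of words in $T(L)$;
- if $L$ is input-enabled, every $x\in X^\omega$ is the projection of a word in $T(L)$.

The relation $I\ \mathbf{ioco}\ L$ means that whenever $h\in F(L)$, $o\in O$ and $ho\in F(I)$, also $ho\in F(L)$.

**Contracts.** A contract consists of a standard LTS $\mathcal S$, distances $d_{\rm in},d_{\rm out}$ and thresholds $\kappa_{\rm in},\kappa_{\rm out}$. Put $S=T(\mathcal S)$. The standard traces *near* $x\in X^k$ form the set
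$$N(x)=\{s\in S:\ d_{\rm in}(x_{\le j},\bar s_{\le j})\le\kappa_{\rm in}\text{ for all }j\le k\}.$$
As in [1], the output distance, extended to $\delta$, is past-forgetful: it depends only on last letters. For $a,a'\in A$, write $a\approx a'$ if their output distance is at most $\kappa_{\rm out}$, where inputs are first replaced by a common mask symbol.

**Cleanness** ([1, Definitions 5 and 6]). An input-enabled LTS $L$ is *robustly clean* if the following hold for all $w\in T(L)$, $k\ge1$ and $s\in N(\bar w_{\le k})\cap T(L)$:

- **(C1)** some $v\in T(L)$ has $\bar v=\bar w$ and $v_k\approx s_k$;
- **(C2)** some $t\in T(L)$ has $\bar t=\bar s$ and $w_k\approx t_k$.

(The case $k=0$ of [1] compares empty words and always holds.)

An *implementation* is an input-enabled LTS $L$ for which $\mathcal S$ is *standard*. This means that every trace in $T(L)$ with the same projection as a trace in $S$ is itself in $S$. As in the proofs of [1], standardness is assumed of the systems compared with $R$ and is not asserted of $R$ itself. Remark 1 shows that this reading is necessary.

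**Satisfiability** ([1, Definition 7]). The contract is *satisfiable* if:

- **(S1)** $\mathcal S$ satisfies (C1) and (C2);
- **(S2)** for all $x\in X^\omega$, $k\ge1$ and $s\in N(x_{\le k})$, some implementation $L$ satisfying (C2) has a trace $v\in T(L)$ with $\bar v=x$ and $v_k\approx s_k$.

**The reference implementation** ([1, Definition 9]). For $x\in X^k$ with $k\ge 1$, put
$$B(x)=\{a\in A:\ \bar a=x_k\ \text{ and }\ \forall s\in N(x)\ \exists t\in S\ (\bar t=\bar s\ \wedge\ a\approx t_k)\}.$$
We call such a $t$ a *witness* for $s$. The LTS $R$ has the finite words over $A$ as states and starts at the empty word. Its transitions are
$$h\xrightarrow{a}ha\qquad\text{for } a\in B(\overline{ha}).$$
For $x=\overline{ha}$ the clause $\bar a=x_k$ is automatic, so this is exactly the rule of [1].

**Tests** ([1, Algorithm 1, equations (2) and (3)]). The test oracle is $\mathsf{acc}(h)=B(\bar h\bullet)$, a subset of $O$. A run of $\mathsf{DT}$ against $I$ follows a path of $I_\delta$ from the initial state and records its trace $h$. Each step is one of the following:

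- stop with verdict *pass*;
- supply an input and continue;
- observe some $o\in O$, continuing if $o\in\mathsf{acc}(h)$ and stopping with verdict *fail* otherwise.

All choices are nondeterministic, including the race between an input and an output. The system $I$ *passes* if no run fails.

The appendix of [1] presents these runs as executions of test trees. This makes no difference. Each such execution, up to its verdict, is a run. Conversely, each terminating run is an execution of the tree that makes the same choices along that run and stops on all other branches.

For $|h|<b$, define $\mathsf{acc}_b(h)$ like $\mathsf{acc}(h)$, but replace $S$, both in $N$ and in $B$, by the set $S_b=\{s_{\le b}:s\in S\}$ of standard traces of length $b$. The algorithm $\mathsf{DT}_b$ uses $\mathsf{acc}_b$ and stops with *pass* exactly when $|h|=b$.

**Theorem.** *Let the contract be satisfiable. The standard $\mathcal S$ need not be finite.*

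**(a)** *$R$ is input-enabled and robustly clean, $R_\delta=R$, and $S\subseteq T(R)$.*

**(b)** *Every robustly clean implementation $I$ satisfies $T(I)\subseteq T(R)$.*

**(c)** *For every LTS $I$,*
$$T(I)\subseteq T(R)\iff I\ \mathbf{ioco}\ R\iff I\text{ passes }\mathsf{DT}.$$

**(d)** *If $I$ passes $\mathsf{DT}$, then it passes $\mathsf{DT}_b$ for every $b$.*

Parts (a) and (b) give Theorems 1 and 2 of [1], and (c) gives Theorem 4. Parts (b) and (c) together give Theorem 3 and Corollary 1. Adding (d) gives Theorem 5.

## 3. Proof

Let $P$ be the set of infinite traces of $R$ before closure. The only path of $R$ that can carry a word $w$ is the one through the prefixes of $w$. Its $k$-th transition exists if and only if $w_k\in B(\bar w_{\le k})$, a condition that ignores the values of earlier outputs. So for every $x\in X^\omega$,
$$\{w\in P:\ \bar w=x\}\;=\;B(x_{\le1})\times B(x_{\le2})\times B(x_{\le3})\times\cdots. \tag{1}$$

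### Step 1. Condition (C2) gives inclusion in $P$

By (1), the inclusion $T(L)\subseteq P$ says exactly this:

> **(U)** For all $w\in T(L)$, $k\ge1$ and $s\in N(\bar w_{\le k})$, some $t\in S$ has $\bar t=\bar s$ and $w_k\approx t_k$.

For $L=\mathcal S$, condition (U) is literally (C2). Hence $S\subseteq P$ by (S1).

For an implementation $L$, (C2) also implies (U). Given $w$, $k$ and $s$, use input-enabledness to choose $s'\in T(L)$ with the same projection as $s$. Standardness gives $s'\in S$, so $s'\in N(\bar w_{\le k})$. Apply (C2) to $s'$. The resulting trace $t$ has $\bar t=\bar s$, so it lies in $S$, again by standardness.

Thus $T(L)\subseteq P$ for every implementation $L$ satisfying (C2). In particular, (S2) yields:
$$\text{if }x\in X^\omega\text{ and }s\in N(x_{\le k}),\text{ then some }v\in P\text{ has }\bar v=x\text{ and }v_k\approx s_k. \tag{2}$$

### Step 2. No factor is empty: parts (a) and (b)

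Consider a factor $B(x_{\le k})$ in (1). If $N(x_{\le k})\ne\varnothing$, the factor contains the letter $v_k$ from (2). Otherwise it contains every letter that projects to $x_k$, and there is such a letter, namely $x_k$ or $\delta$.

So $B(\bar h c)\neq\varnothing$ for every state $h$ and every $c\in X$. Each element of this set projects to $c$ and labels a transition leaving $h$. Taking $c\in\mathsf{In}$ shows that $R$ is input-enabled. Taking $c=\bullet$ shows that $R_\delta=R$. Hence
$$T(R)=P.$$

Step 1 now gives (b) and $S\subseteq T(R)$. Condition (C1) for $R$ is (2) with $x=\bar w$. Finally, $R$ satisfies (U) because $T(R)\subseteq P$, and this gives (C2) because $S\subseteq T(R)$. This proves (a).

### Step 3. The first exit from $R$: part (c)

Call a word $ha\in F(I)$, with $a\in A$, an *exit* if $h\in F(R)$ and $ha\notin F(R)$. We show that each statement in (c) says that there is no exit. By Step 2, the letters enabled at a state $h$ of $R$ are exactly those in $\mathsf{In}\cup\mathsf{acc}(h)$.

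*Inclusion.* An infinite word lies in $T(R)=P$ exactly when all its finite prefixes lie in $F(R)$. So $T(I)\subseteq T(R)$ is equivalent to $F(I)\subseteq F(R)$. An exit violates the latter inclusion. Conversely, a shortest word in $F(I)\setminus F(R)$ is an exit.

*Conformance.* Since $R$ never refuses an input, every exit ends in a letter of $O$. The exits are therefore exactly the counterexamples to $I\ \mathbf{ioco}\ R$.

*Testing.* At history $h$, the letters with which $\mathsf{DT}$ can continue are also those in $\mathsf{In}\cup\mathsf{acc}(h)$, and it fails on all others. So the traces of its failing runs against $I$ are exactly the exits.

### Step 4. Truncation: part (d)

Let $|h|<b$ and $o\in\mathsf{acc}(h)$. Being near $\bar h\bullet$ depends only on the first $|h|+1\le b$ letters. So every word of $S_b$ near $\bar h\bullet$ is $s_{\le b}$ for some $s\in N(\bar h\bullet)$. If $t$ is a witness for $s$, then $t_{\le b}$ is a witness for $s_{\le b}$. Hence $\mathsf{acc}(h)\subseteq\mathsf{acc}_b(h)$.

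If $I$ passes $\mathsf{DT}$, then $F(I)\subseteq F(R)$ by Step 3. Every output observed after a history $h$ with $|h|<b$ then lies in $\mathsf{acc}(h)\subseteq\mathsf{acc}_b(h)$, so $\mathsf{DT}_b$ never fails. ∎

## 4. Comparison with the original proof

| Claim | Proof in [1] | Proof here |
|---|---|---|
| $R$ contains the standard | One lemma, using finiteness, determinisation, a cited trace theorem and induction | (U) for $L=\mathcal S$ |
| $R$ satisfies (C2) and is maximal | Three lemmas, one by induction | (U) for $R$ and for implementations |
| (C1), input-enabledness and $R_\delta=R$ | Three lemmas, each invoking satisfiability and maximality separately | (2) and nonempty factors |
| Conformance and $\mathsf{DT}$ | Five lemmas, including two inductions about generated test processes | A shortest word outside $F(R)$ |
| Bounded tests | Two lemmas, one repeating the analysis of failing tests | Truncation |

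Some ingredients are inherited. Deriving (2) from satisfiability and maximality is an idea of [1], as is truncating witnesses. The proof of $R_\delta=R$ in [1] moves a letter between two histories with the same projection, which is a local instance of (1). It is also known that ioco is inclusion of suspension traces when the specification is input-enabled [7]. Step 3 proves the case we need.

## 5. Remarks

None of these remarks is needed for the theorem.

**Remark 1 (the role of standardness).** Take $\mathsf{In}=\{i\}$ and $\mathsf{Out}=\{0,1,2\}$. Use the discrete input distance with $\kappa_{\rm in}=0$. Use the usual distance on outputs with $\kappa_{\rm out}=1$, placing the mask at distance $2$ and $\delta$ at distance $\infty$ from them. Let $\mathcal S$ have one state, with loops $i$ and $0$. It is itself a robustly clean implementation, the contract is satisfiable, and $T(R)=\{i,0,1\}^\omega$.

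The trace $1^\omega$ shows that $\mathcal S$ is not standard for $R$. So standardness cannot be added to (a).

The one-state LTS with loops $i,0,1,2$ satisfies (C1) and (C2): exchange the $k$-th letters of $s$ and $w$. Yet its trace $2^\omega$ is not in $T(R)$. So standardness cannot simply be dropped from (b).

It can be dropped if (C2) is replaced throughout by (U), since the proof uses it only to obtain (U). This covers the convention of requiring the witness to be a standard trace, which is adopted in [5].

**Remark 2 (one trace serves all indices in (C1)).** Fix $s\in S$ and $x\in X^\omega$. For each $k$, choose a letter $v_k\in B(x_{\le k})$, using (2) to arrange $v_k\approx s_k$ whenever $s\in N(x_{\le k})$. By (1), these letters form a trace of $R$ with projection $x$. Thus $R$ satisfies (C1) with $v$ independent of $k$. This is the stronger order of quantifiers used for l-robust cleanness in [5].

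**Remark 3 (a converse to (d)).** Suppose $\mathcal S$ has finitely many states and transitions. Then a system that fails $\mathsf{DT}$ fails $\mathsf{DT}_b$ for all large $b$.

To see this, let $ho$ be an exit and put $k=|ho|$. Since $o\notin\mathsf{acc}(h)$, some $s\in N(\bar h\bullet)$ has no witness. Consider the finite paths from the initial state of $\mathcal S_\delta$ whose projection is a prefix of $\bar s$ and whose $k$-th label, if present, is $\approx o$. They form a finitely branching tree with no infinite branch. By König's lemma such a tree is finite.

For every $b\ge k$ exceeding its height, $s_{\le b}$ has no witness in $S_b$, so $o\notin\mathsf{acc}_b(h)$. The earlier outputs in $h$ are accepted by Step 4. Hence $ho$ is the trace of a failing run of $\mathsf{DT}_b$.
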